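\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Wr}{\operatorname{Wr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Helicoids, vortices and strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal surfaces, vortex crystals, Adler--Moser polynomials}
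\subjclass[2020]{Primary 53A10, 76B47}

\begin{abstract}
Chen and Freese obtained translation-invariant minimal surfaces by gluing helicoids at the points of a nondegenerate translating vortex crystal. We treat the stationary and degenerate crystals, which they left open. A stationary crystal with more than one vortex never gives such surfaces. A translating crystal must be a critical point of the total squared strain at its vortices, and every critical point of nonzero index does give surfaces. Limit configurations of $n\ge2$ helicoids exist exactly when $n=j(j+1)$, and there are exponentially many of them for odd $j$. If the helicoids may separate at different rates, then $n=18$ also occurs.
\end{abstract}

\maketitle

Traizet and Weber~\cite{TW05}, and later Freese~\cite{Fre21}, built screw-motion invariant minimal surfaces out of widely separated helicoids. Chen and Freese~\cite{CF22} recognized the balanced positions of the helicoids as \emph{vortex crystals}, that is, rigidly moving systems of point vortices with circulations $\pm1$. They proved that a nondegenerate translating crystal with $n$ vortices produces embedded translation-invariant minimal surfaces of genus $n-1$ in the quotient.

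For finite crystals that do not rotate, two questions remained. The first concerns stationary crystals, for which the construction in~\cite{CF22} has one more equation than unknowns. The second concerns degenerate crystals, and every translating crystal other than the vortex pair is degenerate. Indeed, these crystals come in families of complex dimension $j-1$, with $n=j(j+1)$, described by Adler--Moser polynomials. By imposing symmetries and using the work of Liu and Wei~\cite{LW20}, Chen and Freese treated one member of each family, provided that a certain polynomial has simple roots. This was checked in~\cite{LW20} for $j\le34$.

The purpose of this note is to show that both questions are governed by the function
\[
W=\sum_k\Big|\sum_{l\ne k}\frac{\sigma_l}{(p_k-p_l)^2}\Big|^2,
\]
where $p_k$ are the positions and $\sigma_k$ the circulations. Up to a constant factor, the inner sum is the rate of strain that the other vortices exert on the $k$-th one. If the helicoids have size $\varepsilon$ relative to their distances, then $W$ enters the period problem at order $\varepsilon^4$. It rules out all stationary crystals, and it selects among the translating ones. By minimizing $W$ on suitable sets of crystals we obtain embedded surfaces for every $j$, with no assumption on nondegeneracy or on simple roots.

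Section~\ref{sec:vortex} collects what we need about vortex crystals. The results are stated in Section~\ref{sec:main}, illustrated in Section~\ref{sec:examples}, and proved in Section~\ref{sec:construct}. Three propositions are proved in the appendices.

\begin{remark}
One might expect an obstruction already at order $\varepsilon^2$, but that term vanishes on all crystals. This parallels the vanishing of the correlation coefficient of Ginzburg--Landau vortices, proved by Esposito~\cite{Esp12} and Kurzke~\cite{Kur19}.
\end{remark}

\section{Vortex crystals}\label{sec:vortex}

A \emph{configuration} consists of distinct points $p_1,\dots,p_n\in\C$ with circulations $\sigma_k=\pm1$. We always assume $n\ge2$, and write $m=\sum\sigma_k$ and $p_{kl}=p_k-p_l$. For $\mu\in\C$ put
\[
F_k=\sum_{l\ne k}\frac{\sigma_l}{p_{kl}}-\mu,\qquad
\beta_k=-\sum_{l\ne k}\frac{\sigma_l}{p_{kl}^2},\qquad
W=\sum_k|\beta_k|^2 .
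\]
In this note, a \emph{crystal} is a configuration for which $F=(F_k)$ vanishes for some $\mu$. It is \emph{stationary} if $\mu=0$, and \emph{translating} otherwise. Two configurations are \emph{similar} if a Euclidean similarity maps one to the other, preserving all circulations or reversing all of them.

With $y=z-p_k$, we have
\[
G(z):=\sum_l\frac{\sigma_l}{z-p_l}-\mu=\frac{\sigma_k}{y}+F_k+\beta_ky+\gamma_ky^2+\cdots,
\]
which defines $\gamma_k$. Comparing polar parts gives
\begin{equation}\label{eq:G2}
G^2=\mu^2+\sum_k\frac1{(z-p_k)^2}+\sum_k\frac{2\sigma_kF_k}{z-p_k}.
\end{equation}
For a crystal, the expansion of~\eqref{eq:G2} at infinity gives
\begin{equation}\label{eq:moments}
\mu m=0,\qquad m^2-2\mu\sum\sigma_kp_k=n .
\end{equation}

\begin{lemma}\label{lem:strain}
There is $c_n>0$ such that $W+|F|\ge c_n$ for every $\mu$ and every configuration with $\min|p_{kl}|=1$. In particular, every crystal satisfies $W\ge c_n(\min|p_{kl}|)^{-4}$.
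\end{lemma}

\begin{proof}
Suppose that $W+|F|\to0$ along a sequence. Then $\mu$ is bounded. Move one point of a closest pair to $0$, and pass to a subsequence in which $\mu$ converges and each point converges or tends to infinity. The finite limits form a crystal with at least two vortices and with all $\beta_k=0$.

For this crystal $G=\sigma_k/y+O(y^2)$ at each vortex, so $G''-2G^3$ has no poles. Hence $G''=2(G^3+\mu^3)$. If $\mu\ne0$, the right side vanishes at infinity to the same order as $G+\mu$, and the left side to a higher order, which is impossible. If $\mu=0$, the coefficient of $z^{-3}$ gives $m=m^3$. This is impossible too, since $m^2$ is the number of vortices by~\eqref{eq:moments}.
\end{proof}

We recall the Adler--Moser polynomials. Define $\theta_l$ by $\sum_l\theta_l\lambda^l=\exp(z\lambda+\sum_{i\ge2}t_i\lambda^{2i-1})$. Let $\Theta_0=1$, let $\Theta_j(z;t)$ be the monic multiple of the Wronskian $\Wr(\theta_1,\theta_3,\dots,\theta_{2j-1})$, where $t=(t_2,\dots,t_j)$, and let
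\[
\Psi_j(z;t,\mu)=e^{-\mu z}\Wr(\theta_1,\theta_3,\dots,\theta_{2j-1},e^{\mu z}).
\]
The following facts are classical; see~\cite{AM78}, and for the last one also~\cite{AMM77} and~\cite[\S3]{DG86}. Their use for vortices, which goes back to Bartman, is surveyed in~\cite{LY24}.
\begin{itemize}
\item[(A1)] $\Theta_j$ and $\Psi_j$ are real polynomials in their variables, homogeneous if $z,t_i,\mu$ have weights $1,2i-1,-1$. For $\mu\ne0$ both have degree $j(j+1)/2$ in $z$. For $\mu=0$, $\Psi_j$ is a nonzero multiple of $\Theta_{j-1}$.
\item[(A2)] The polynomial $\Theta_j(\cdot;t)$ determines $t$, the derivative $\partial\Theta_j/\partial t_j$ is a nonzero multiple of $\Theta_{j-2}$, and $\Theta_{j+1}'\Theta_{j-1}-\Theta_{j+1}\Theta_{j-1}'=(2j+1)\Theta_j^2$.
\item[(A3)] $\psi=e^{\mu z}\Psi_j/\Theta_j$ solves $\psi''=(\mu^2-2(\log\Theta_j)'')\psi$.
\item[(A4)] Finitely many distinct points that satisfy $\sum_{l\ne k}p_{kl}^{-3}=0$ for all $k$ are, up to a translation, the roots of some $\Theta_j(\cdot;t)$.
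\end{itemize}

A translating crystal has $m=0$. It is \emph{normalized} if $\mu=1$ and $p$ lies in $V=\{p\in\C^n:\sum p_k=0\}$. This can be achieved by a translation, a rotation and a scaling. By~\eqref{eq:moments}, the positive vortices of a normalized crystal have centroid $-1/2$, and the negative ones have centroid $1/2$.

\begin{proposition}\label{prop:manifold}
A translating crystal has $n=j(j+1)$ for an integer $j\ge1$, called its \emph{order}. For fixed circulations, the normalized crystals of order $j$ form a complex submanifold $\cX_j\subset V$ of dimension $j-1$. Its tangent space at every point is the kernel of $DF$ in $V$.
\end{proposition}

The first statement is well known, and the kernel at the symmetric crystals was studied in~\cite{LW20}. We need the kernel at every point, so we give a proof in Appendix~\ref{app:manifold}.

A normalized crystal is \emph{real} if complex conjugation maps each vortex to a vortex of the same circulation. Its \emph{word} is the sequence of signs of its vortices on the real axis, read from left to right. The real crystals form a real submanifold of $\cX_j$, on which the word is locally constant. Let $\cX_j^\sw$ be the part with word $\sw$.

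\begin{proposition}\label{prop:real}
For every $j\ge1$ there is a word $\sw$ such that $\cX_j^\sw$ is nonempty and $W$ has compact sublevel sets on it. For odd $j\ge3$ there are $2^{(j-3)/2}$ such words, chosen so that crystals with different words are not similar.
\end{proposition}

The proof is in Appendix~\ref{app:real}.

\section{Main results}\label{sec:main}

Let $T=(0,0,2\pi)$, and identify the horizontal plane with $\C$. For $\sigma=\pm1$ let $H_\sigma=\{(se^{\ii\theta},\sigma\theta):s,\theta\in\R\}$ be the helicoid in $\R^3/T$. Its total curvature is $-4\pi$.

A \emph{helicoid sequence} is a sequence of complete, connected, orientable, embedded minimal surfaces $M\subset\R^3/T$ of total curvature $-4\pi n$, each with points $P_1,\dots,P_n\in\C$, such that
\begin{itemize}
\item $|P_k-P_l|\to\infty$ for $k\ne l$;
\item for each $k$, suitable vertical translates of $M-(P_k,0)$ converge to $H_{\sigma_k}$, smoothly on compact sets and with multiplicity one.
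\end{itemize}
We omit the index of the sequence. A configuration $(p_k,\sigma_k)$ is a \emph{helicoid limit} if $2\varepsilon P_k\to p_k$ for some helicoid sequence and some positive numbers $\varepsilon\to0$. No symmetry is assumed. The singly periodic translation-invariant families in~\cite{CF22} give helicoid sequences once their period is rotated and scaled to $T$.

\begin{theorem}[Stationary crystals]\label{thm:stationary}
Every helicoid sequence with $n\ge2$ has $m=0$, and its surfaces eventually have genus $n-1$ and two planar ends. In particular, no stationary crystal with $n\ge2$ is a helicoid limit.
\end{theorem}

So the extra equation found in~\cite{CF22} is a true obstruction. Note that the distances $|P_k-P_l|$ need not be comparable in this theorem.

\begin{theorem}[Translating crystals]\label{thm:select}
Up to a translation, a rotation and a scaling, every helicoid limit is a critical point of $W$ on some $\cX_j$. Conversely, let $p^\circ$ be an isolated critical point of $W$ on $\cX_j$.
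\begin{enumerate}
\item If the vector field $\nabla W$ has nonzero index at $p^\circ$, then $p^\circ$ is a helicoid limit.
\item If the Hessian of $W$ at $p^\circ$ is nondegenerate, then $p^\circ$ is the limit of a real analytic family $(M_\varepsilon)_{0<\varepsilon<\varepsilon_0}$. Up to rigid motions, every helicoid sequence with limit $p^\circ$ eventually lies in this family.
\end{enumerate}
\end{theorem}

\begin{theorem}[The number of helicoids]\label{thm:number}
A helicoid limit with $n\ge2$ points exists if and only if $n=j(j+1)$ for an integer $j\ge1$. Moreover:
\begin{enumerate}
\item For every $j$ and every sufficiently small $\varepsilon>0$, there is a complete embedded minimal surface in $\R^3/T$ of genus $j(j+1)-1$ with two planar ends, whose normal line at the ends makes the angle $2\arctan\varepsilon$ with $T$.
\item For odd $j\ge3$ there are at least $2^{(j-3)/2}$ pairwise non-similar helicoid limits with $j(j+1)$ points.
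\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:stationary}, one might guess that $n=j(j+1)$ holds for all helicoid sequences, whatever the rates of separation. This is false.

\begin{theorem}[Two scales]\label{thm:eighteen}
There is a helicoid sequence with $n=18$. Its surfaces have genus $17$, and the helicoids form three groups of six. The groups have diameters of order $\varepsilon^{-1}$ and mutual distances of order $\varepsilon^{-9/5}$, where $\varepsilon\to0$.
\end{theorem}

\begin{remark}
We do not prove that \emph{every} critical point of $W$ is a helicoid limit. Theorem~\ref{thm:select} does not decide those that have index zero or are not isolated, and we do not know whether such points exist. We also do not determine all values of $n$ that occur with several scales.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Stationary configurations]
Three positive vortices at the vertices of an equilateral triangle, with a negative one at the center, form a stationary crystal. So do the roots of $\Theta_j$ and $\Theta_{j-1}$, with opposite circulations, whenever they are all distinct. For $j\ge2$, none of these is a helicoid limit. \qed
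\end{example}

\begin{example}[Six helicoids]\label{ex:six}
Computing $\Theta_2$ and $\Psi_2$, one finds that the crystals in $\cX_2$ have their vortices of circulation $\pm1$ at the roots of
\[
\big(z\pm\tfrac12\big)^3+\kappa\mp\tfrac12,\qquad \kappa\in\C\setminus\{\tfrac12,-\tfrac12\}.
\]
These form two equilateral triangles. By~\eqref{eq:G2}, the constant term of $G^2-\sigma_kG'$ at $p_k$ gives $\sigma_k\beta_k=1+2\sum p_{kl}^{-2}$, summed over the other two vertices of the same triangle. This equals $1+\frac23(p_k+\sigma_k/2)^{-2}$, so
\begin{equation}\label{eq:W2}
W(\kappa)=6+\tfrac43\big|\kappa-\tfrac12\big|^{-4/3}+\tfrac43\big|\kappa+\tfrac12\big|^{-4/3}.
\end{equation}
The gradients of the last two terms cancel only at $\kappa=0$, where
\begin{equation}\label{eq:W2hess}
W(x+\ii y)=W(0)+b\,(7x^2-3y^2)+O(|\kappa|^4),\qquad b>0.
\end{equation}
Hence exactly one crystal of this family is a helicoid limit. It is the symmetric one used in~\cite{CF22}, and the surfaces of genus five near it form a single one-parameter family. \qed
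\end{example}

\begin{example}[Thirty helicoids]
For $j=5$, the words given by Proposition~\ref{prop:real} are ${+}{+}{+}{-}{-}{-}$ and ${+}{+}{-}{+}{-}{-}$. Each is the word of a helicoid limit of surfaces of genus $29$. At least one of these two limits is therefore not the symmetric crystal of~\cite{LW20,CF22}. \qed
\end{example}

\section{Construction}\label{sec:construct}

As in~\cite{TW05,Fre21,CF22}, we join two spheres by $n$ necks and use an involution that exchanges them. We use the spinor form of the Weierstrass representation (see~\cite{KS96}), in which the gluing condition is linear. This makes the terms of order $\varepsilon^4$ computable.

\subsection{Weierstrass data}

The parameters are distinct points $p_k\in\C$, nonzero real numbers $r_k$, and $c\in\C$ with $|c|\le1$. Assume that
\[
\delta:=\max_{k\ne l}|r_k|/|p_{kl}|\le1/(4n).
\]
Let $\Omega$ be $\C$ minus the open disks $|z-p_k|<|r_k|$. Near the $k$-th circle we use the coordinate $w=(z-p_k)/r_k$ and the involution $\iota_k\colon w\mapsto-1/\bar w$. We look for $f$ and $g$, holomorphic near $\Omega\cup\{\infty\}$, such that
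\begin{equation}\label{eq:glue}
f(\infty)=1,\qquad g(\infty)=c,\qquad g=w^{-1}\,\overline{f\circ\iota_k}\quad\text{near the $k$-th circle}.
\end{equation}
The last condition is equivalent to $f=-w^{-1}\overline{g\circ\iota_k}$.

Write $f=1+\sum f_k$ and $g=c+\sum g_k$, where $f_k,g_k$ are holomorphic outside the $k$-th disk and vanish at infinity. The regular parts
\[
f^k=f-f_k=\sum_{i\ge0}a_{k,i}(z-p_k)^i,\qquad g^k=g-g_k=\sum_{i\ge0}b_{k,i}(z-p_k)^i
\]
will always be estimated on the disk $U_k=\{|z-p_k|<\frac12\min_l|p_{kl}|\}$. Separating negative and nonnegative powers of $w$ shows that the gluing condition is equivalent to
\begin{equation}\label{eq:polar}
\begin{aligned}
g_k&=w^{-1}\,\overline{f^k\circ\iota_k}=\sum_{i\ge0}\frac{(-1)^ir_k^{2i+1}\,\bar a_{k,i}}{(z-p_k)^{i+1}},\\
f_k&=-w^{-1}\,\overline{g^k\circ\iota_k}=-\sum_{i\ge0}\frac{(-1)^ir_k^{2i+1}\,\bar b_{k,i}}{(z-p_k)^{i+1}}.
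\end{aligned}
\end{equation}

Substitute~\eqref{eq:polar} into $f^k=1+\sum_{l\ne k}f_l$ and $g^k=c+\sum_{l\ne k}g_l$. On $U_k$ we have $|r_l/(z-p_l)|\le2\delta$ for $l\ne k$, so this is a fixed point problem whose linear part has norm at most $2n\delta\le1/2$ for the supremum norm. Thus~\eqref{eq:glue} has a unique solution, and
\begin{equation}\label{eq:linear}
f^k=1+O(\delta),\qquad g^k=c+O(\delta).
\end{equation}
In terms of $f^k(p_k+y)$ and $\overline{g^k(p_k+\bar y)}$, the problem is complex linear and depends holomorphically on $(r,p,\bar p,\bar c)$. So the solution is real analytic in the parameters, also at $r=0$, and~\eqref{eq:linear} persists for complex $r$.

Define
\[
\Phi=\big(f^2+g^2,\,-\ii(f^2-g^2),\,-2\ii fg\big)\,dz,\qquad X=\re\int\Phi .
\]
Then $\Phi\cdot\Phi=0$, so $X$ is a conformal minimal immersion where $(f,g)\ne0$. Its horizontal part $X_h=X_1+\ii X_2$ satisfies
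\begin{equation}\label{eq:Xh}
dX_h=f^2dz+\overline{g^2dz}.
\end{equation}
By~\eqref{eq:glue} we have $\iota_k^*\Phi=\overline\Phi$. Let $\res_k$ denote $(2\pi\ii)^{-1}$ times the integral over the $k$-th circle. From~\eqref{eq:polar},
\begin{equation}\label{eq:periods}
\begin{aligned}
h_k&:=\res_kfg\,dz=\sum_i(-1)^ir_k^{2i+1}\big(|a_{k,i}|^2-|b_{k,i}|^2\big),\\
\rho_k&:=\tfrac12\res_kg^2dz=-\tfrac12\overline{\res_kf^2dz}=\sum_i(-1)^ir_k^{2i+1}\,\bar a_{k,i}b_{k,i}.
\end{aligned}
\end{equation}
So the period of $X$ around the $k$-th circle is $2\pi\ii R_k$, where
\begin{equation}\label{eq:Rk}
R_k=\res_k\Phi=\ii\,(4\im\rho_k,\ 4\re\rho_k,\ -2h_k)\in\ii\R^3.
\end{equation}

Suppose that $\rho_k=0$ and $h_k=\sigma_k/2$ for all $k$. Then $X$ maps $\Omega$ to $\R^3/T$. Since $\iota_k^*dX=dX$ and $\iota_k$ is a half turn of the circle, we have $X\circ\iota_k=X+T/2$. Hence $X(\Omega)$ and $X(\Omega)+T/2$ fit together analytically. We call their union \emph{the surface defined by $(p,r,c)$}. It is orientable, of genus $n-1$, and has two ends. The ends are planar if $m=0$, because $\Phi$ then has a double pole without residue at infinity. The normal line at the ends makes the angle $2\arctan|c|$ with $T$.

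Nothing is lost by considering only these surfaces.

\begin{proposition}\label{prop:converse}
Up to translations, all but finitely many surfaces of a helicoid sequence are defined by parameters $(p,r,c)$ with $\rho_k=0$ and $h_k=\sigma_k/2$. Along the sequence,
\[
\delta\to0,\qquad c=O(\delta),\qquad r_k\to\sigma_k/2,\qquad p_{kl}/(P_k-P_l)\to1 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:converse}.

\subsection{Equations}

From now on we multiply $z$, $p$, $r$ and $X$ by $2\varepsilon$, which does not affect~\eqref{eq:glue}, and we write $c=-\varepsilon\mu$. The period problem becomes
\[
h_k=\sigma_k\varepsilon,\qquad\rho_k=0 .
\]
The estimates below are uniform when $|\mu|$ is bounded above and the $|p_{kl}|$ are bounded below. No upper bound on $|p_{kl}|$ is needed. Put
\[
e_k=|\beta_k|^2+\sum_{l\ne k}\frac{\sigma_l\bar\beta_l}{p_{kl}^2},\qquad
K_k=-\sigma_k\sum_{l\ne k}\frac{\sigma_le_l}{p_{kl}},\qquad
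\eta=\varepsilon^2|F|+\varepsilon^6 .
\]

\begin{lemma}\label{lem:expand}
For small $\varepsilon$, the equations $h_k=\sigma_k\varepsilon$ have a unique solution with $|r_k|\le2\varepsilon$. For this solution $\cF_k:=\rho_k/\varepsilon^2$ is real analytic in $(\varepsilon,p,\mu)$, also at $\varepsilon=0$. We have $g^k=O(\varepsilon)$, $f^k=1+O(\varepsilon^4+\eta)$, and
\begin{align}
r_k\bar a_{k,0}&=\sigma_k\varepsilon\big(1-\varepsilon^4e_k+O(\eta)\big),\label{eq:ra}\\
\cF_k&=\sigma_kF_k+\varepsilon^4K_k+O(\eta).\label{eq:cF}
\end{align}
\end{lemma}

\begin{proof}
For $|r_k|\le3\varepsilon$, \eqref{eq:linear} gives $g^k=O(\varepsilon)$, and then \eqref{eq:polar} gives $f^k=1+O(\varepsilon^2)$. So $h_k=r_k+O(\varepsilon^3)$, also for complex $r$, and $\rho_k=O(\varepsilon^2)$. Cauchy's estimates and the contraction principle in the variables $r_k/\varepsilon$ give existence, uniqueness and analyticity.

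Let $B=\max|b_{k,0}|=O(\varepsilon)$. From \eqref{eq:polar} and~\eqref{eq:periods} we get, in turn,
\begin{gather*}
f^k=1+O(\varepsilon B+\varepsilon^4),\qquad
r_k=\sigma_k\varepsilon+O(\varepsilon^2B+\varepsilon^5),\\
g^k=\varepsilon\Big(G-\frac{\sigma_k}{z-p_k}\Big)+O(\varepsilon^2B+\varepsilon^5).
\end{gather*}
The last estimate gives $B=O(\varepsilon|F|+\varepsilon^5)$, so $\varepsilon B=O(\eta)$. It also gives $b_{k,1}=\varepsilon\beta_k+O(\varepsilon^3)$. Using \eqref{eq:polar} and~\eqref{eq:periods} again,
\[
a_{k,0}=1+\varepsilon^4\sum_{l\ne k}\frac{\sigma_l\bar\beta_l}{p_{kl}^2}+O(\eta),\qquad
\sigma_k\varepsilon=r_k\big(|a_{k,0}|^2+\varepsilon^4|\beta_k|^2+O(\eta)\big).
\]
These imply~\eqref{eq:ra}. Finally,
\[
b_{k,0}=-\varepsilon\mu+\sum_{l\ne k}\frac{r_l\bar a_{l,0}}{p_{kl}}+O(\varepsilon\eta)
=\varepsilon\big(F_k+\varepsilon^4\sigma_kK_k+O(\eta)\big)
\]
and $\rho_k=r_k\bar a_{k,0}b_{k,0}+O(\varepsilon^2\eta)$, which prove~\eqref{eq:cF}.
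\end{proof}

Write $f=1+f_\infty/z+\cdots$ and $g=c+g_\infty/z+\cdots$ at infinity. The residue theorem for $f^2$, $g^2$ and $fg$ gives
\begin{equation}\label{eq:infty}
f_\infty=-\sum\bar\rho_k,\qquad cg_\infty=\sum\rho_k,\qquad g_\infty+cf_\infty=m\varepsilon .
\end{equation}
If $m=0$, it follows that $\sum\rho_k=c^2\sum\bar\rho_k$. Since $|c|<1$,
\begin{equation}\label{eq:sum}
\sum\cF_k=0\qquad\text{if }m=0 .
\end{equation}

The next lemma identifies the term of order $\varepsilon^4$.

\begin{lemma}\label{lem:gradient}
Let $\xi$ be tangent to $\cX_j$, and let a dot denote the derivative along $\xi$. Then $\sum K_k\xi_k=-\frac32\sum\bar\beta_k\dot\beta_k$. In particular, $\re\sum K_k\xi_k=-\frac34\,dW(\xi)$.
\end{lemma}

\begin{proof}
Put $A=\sum_l\xi_l(z-p_l)^{-2}$ and
\[
E=\sum_l\frac{\sigma_l\xi_l}{z-p_l}=\frac{\sigma_k\xi_k}y+E_{k,0}+E_{k,1}y+E_{k,2}y^2+\cdots,\qquad y=z-p_k .
\]
Exchanging the order of summation twice,
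\begin{equation}\label{eq:bracket}
\sum_kK_k\xi_k=\sum_l\sigma_le_lE_{l,0}
=\sum_k\sigma_k\bar\beta_k\Big(\beta_kE_{k,0}+\sum_{l\ne k}\frac{\sigma_lE_{l,0}}{p_{kl}^2}\Big).
\end{equation}
We have $\dot G=-E'$ and $\dot\beta_k=2(\gamma_k\xi_k-E_{k,2})$. Differentiating~\eqref{eq:G2} along $\xi$ gives $A'=2GE'$. So the coefficient of $y$ in $A$ is $\sigma_k(4E_{k,2}-2\gamma_k\xi_k)$. Comparing polar parts, we also have $GE=A+\sum_l\sigma_lE_{l,0}/(z-p_l)$. The coefficient of $y$ in this identity reads
\[
\sigma_kE_{k,2}+\beta_kE_{k,0}+\sigma_k\gamma_k\xi_k
=\sigma_k(4E_{k,2}-2\gamma_k\xi_k)-\sum_{l\ne k}\frac{\sigma_lE_{l,0}}{p_{kl}^2}.
\]
Hence the parenthesis in~\eqref{eq:bracket} equals $3\sigma_k(E_{k,2}-\gamma_k\xi_k)=-\frac32\sigma_k\dot\beta_k$.
\end{proof}

The minima of $W$ that we shall use might not be isolated, so we need the period problem to be exactly variational. This comes from a bilinear relation, in the spirit of the Lagrangian property found by P\'erez and Ros~\cite{PR99}.

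\begin{lemma}\label{lem:exact}
Let $\mu=1$ and let $p$ range over a relatively compact open set of configurations. For each small $\varepsilon>0$ there are smooth functions $\zeta_k(p)$ such that the form $\re\sum\cF_k\,d\zeta_k$ is exact. As $\varepsilon\to0$, $\zeta_k\to p_k$ in $C^1$.
\end{lemma}

\begin{proof}
Consider $\C^3$-valued functions $Y=\hat Y+\sum R_k^Y\log(z-p_k)$, where $R_k^Y\in\ii\R^3$, and $\hat Y$ is holomorphic near $\Omega$ with $\hat Y=A^Yz+O(1/z)$. Near the $k$-th circle and near infinity, respectively, write
\[
Y=C_k^Y+R_k^Y\log w+\sum_{i\ne0}Y_{k,i}w^i,\qquad
Y=A^Yz+\sum_kR_k^Y\log z+\frac{B^Y}z+\cdots.
\]
Changing branches adds real vectors to $C_k^Y$, so for two such functions the number
\[
[Z,Y]_k=\re\Big(C_k^Z\cdot R_k^Y-R_k^Z\cdot C_k^Y+\sum_{i\ne0}i\,Z_{k,-i}\cdot Y_{k,i}\Big)
\]
is well defined. We claim that
\begin{equation}\label{eq:bilinear}
\sum_k[Z,Y]_k=\re(B^Z\cdot A^Y-A^Z\cdot B^Y).
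\end{equation}
Both sides are real bilinear and antisymmetric. If $Z$ is single-valued, then $[Z,Y]_k=\re\res_kZ\cdot dY$, and \eqref{eq:bilinear} is the residue theorem. It remains to take $Z=R\log(z-p_k)$ and $Y=R'\log(z-p_l)$. For $k=l$ all terms vanish. For $k\ne l$ the only terms are $\pm R\cdot R'\log|p_{kl}|$, and they cancel.

Now let $Y$ be the primitive of $\Phi$ of this form, and drop the superscripts. Vary $p$ with $\varepsilon$ fixed, and let $Z$ be the derivative of $Y$ at fixed $z$. Then $A^Z=0$ and $B^Z=\dot B$. The derivative at fixed $w$ is $Z+(\dot p_k+\dot r_kw)\,dY/dz$. The added term is single-valued, and its product with $dY$ vanishes because $\Phi\cdot\Phi=0$. Therefore
\[
[Z,Y]_k=\re\Big(\dot C_k\cdot R_k-\dot R_k\cdot C_k+\sum_{i\ne0}i\,\dot Y_{k,-i}\cdot Y_{k,i}\Big).
\]
From $\iota_k^*\Phi=\overline\Phi$ we get $Y_{k,-i}=(-1)^i\overline{Y_{k,i}}$, so the last sum is purely imaginary. Thus~\eqref{eq:bilinear} becomes
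\[
2\re\sum R_k\cdot dC_k=d\,\re\Big(A\cdot B+\sum R_k\cdot C_k\Big).
\]
The third component of $R_k$ is constant, so it contributes an exact form. By~\eqref{eq:Rk}, the first two components contribute $4\re\sum\rho_k\,d\zeta_k$ to $\re\sum R_k\cdot dC_k$, where $\zeta_k=-\im(C_k)_2+\ii\im(C_k)_1$. This proves exactness.

Outside fixed small disks around the $p_k$, the first two components of $\Phi$ are analytic in the parameters and tend to $(1,-\ii)\,dz$. Replacing $\log(z-p_k)$ by $\log w$ changes $\im C_k$ by $\im R_k\log|r_k|$. So $\zeta_k=p_k+O(\varepsilon^2\log\varepsilon)$ in $C^1$.
\end{proof}

\subsection{Solutions}

\begin{proposition}\label{prop:embedded}
Consider a sequence of solutions of $\cF=0$ with $\mu=1$, $m=0$, $\varepsilon\to0$, and $|p_{kl}|$ bounded below. After scaling by $1/(2\varepsilon)$, the surfaces they define eventually form a helicoid sequence, with $2\varepsilon(P_k-P_l)/p_{kl}\to1$.
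\end{proposition}

\begin{proof}
On $\Omega$ we have $f=1+O(\varepsilon)$ and $|g|\le C\varepsilon(1+\sum_k|z-p_k|^{-1})$. So the surface is immersed and complete. Its total curvature is $-4\pi n$ by the Gauss--Bonnet formula. Integrating~\eqref{eq:Xh} along a segment, with detours along the circles, gives
\begin{equation}\label{eq:almostid}
|X_h(z)-X_h(z')-(z-z')|\le C\varepsilon\,(1+|z-z'|).
\end{equation}
In the coordinate $w$ at $p_k$, we have $(f,g)\to(1,1/w)$ on compact subsets of $\C\setminus\{0\}$. So $X/(2\varepsilon)$ converges there, up to translations, to an embedding onto $H_{\sigma_k}$.

Suppose that, along a subsequence, two distinct points of the surface have the same image. Their coordinates $z,z'\in\Omega$ differ, since the two copies of $\Omega$ are translated by a half period. By~\eqref{eq:almostid}, $z-z'=O(\varepsilon)$. If $z$ stays within $O(\varepsilon)$ of some $p_k$, this contradicts the smooth convergence to an embedding. Otherwise, along a further subsequence, $dX_h=dz+o(1)$ on the segment from $z$ to $z'$, which is again a contradiction. So the surfaces are embedded. The remaining assertions follow from~\eqref{eq:almostid}.
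\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
By Proposition~\ref{prop:converse} and~\eqref{eq:moments}, it is enough to exclude $m\ne0$. Choose $\varepsilon$ so that $\min|p_{kl}|=1$ after scaling. Then $\varepsilon\to0$ and $\cF=0$. If $m\ne0$, then \eqref{eq:infty} gives $g_\infty=m\varepsilon$ and $c=0$, so $\mu=0$. By~\eqref{eq:cF} we have $F=O(\varepsilon^4)$, and hence $\eta=O(\varepsilon^6)$.

Apply the residue theorem to $zg^2dz$. Since $\res_kg^2dz=0$, we get
\[
m^2\varepsilon^2=\sum_k\res_k(z-p_k)g^2dz=\sum_k(r_k\bar a_{k,0})^2+O(\varepsilon^8).
\]
By~\eqref{eq:ra}, this says that $n-m^2=2\varepsilon^4\sum e_k+O(\varepsilon^6)$. The constant term of~\eqref{eq:G2} at $p_l$ gives $\sum_{k\ne l}p_{kl}^{-2}=2\sigma_l\beta_l+O(|F|)$. So $\sum e_k=3W+O(\varepsilon^4)$, and
\[
n-m^2=6\,\varepsilon^4\,W+O(\varepsilon^6).
\]
Here $W$ is bounded above, and by Lemma~\ref{lem:strain} it is bounded away from $0$. For small $\varepsilon$ the integer $n-m^2$ would lie strictly between $0$ and $1$.
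\end{proof}

Now let $m=0$ and $\mu=1$. Give $V$ the inner product $\langle\xi,\xi'\rangle=\re\sum\xi_k\bar\xi'_k$. By~\eqref{eq:sum}, $\overline\cF$ is a vector field on the configurations in $V$. At $\varepsilon=0$ it is the gradient of $\re\cH$, where
\[
\cH=\sum_{k<l}\sigma_k\sigma_l\log p_{kl}-\sum_k\sigma_kp_k .
\]
Its derivative at $q\in\cX_j$ is thus self-adjoint. By Proposition~\ref{prop:manifold}, it maps the normal space of $\cX_j$ isomorphically to itself.

Fix a compact subset of $\cX_j$. For $q$ near it and $\varepsilon$ small, the Implicit Function Theorem gives a unique small normal vector $p_\varepsilon(q)-q$ such that $\overline\cF(\varepsilon,p_\varepsilon(q))\in T_q\cX_j$. It is analytic in $(\varepsilon,q)$, and it is $O(\varepsilon^4)$ by~\eqref{eq:cF}. So moving from $q$ to $p_\varepsilon(q)$ changes the tangential part of $\overline\cF$ by $O(\varepsilon^6)$. By Lemma~\ref{lem:gradient},
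\begin{equation}\label{eq:reduced}
\overline\cF(\varepsilon,p_\varepsilon(q))=-\tfrac34\varepsilon^4\,S_\varepsilon(q),\qquad S_\varepsilon=\nabla W+O(\varepsilon^2),
\end{equation}
where $S_\varepsilon$ is a vector field on $\cX_j$, analytic in $(\varepsilon,q)$. In a fixed tubular neighborhood, the zeros of $\cF$ are exactly the points $p_\varepsilon(q)$ with $S_\varepsilon(q)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Let $p^\circ$ be a helicoid limit. Proposition~\ref{prop:converse} gives solutions of $\cF=0$ with $\varepsilon\to0$, $\mu$ bounded, and, after translations, $p\to p^\circ$. By~\eqref{eq:cF}, $F\to0$. So $\mu$ converges and $p^\circ$ is a crystal, which is translating by Theorem~\ref{thm:stationary}. Rotating the surface about a vertical axis and changing the scale replaces $(\varepsilon,p,\mu)$ by $(|\mu|\varepsilon,\mu p,1)$. We may thus assume that $\mu=1$ and $p\in V$. Then $p=p_\varepsilon(q)$ with $q\to p^\circ$ and $S_\varepsilon(q)=0$, so $\nabla W(p^\circ)=0$.

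Conversely, if $\nabla W$ has nonzero index at $p^\circ$, then for all small $\varepsilon$ the field $S_\varepsilon$ has a zero tending to $p^\circ$. If the Hessian is nondegenerate, this zero is unique and analytic in $\varepsilon$. Proposition~\ref{prop:embedded} gives the surfaces, and the first paragraph gives their uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
The condition on $n$ is necessary by Theorem~\ref{thm:select}. For the converse, take a word $\sw$ from Proposition~\ref{prop:real}, and a regular value $a$ of $W|_{\cX_j^\sw}$ larger than its minimum. Let $D$ be a component of $\{W\le a\}\subset\cX_j^\sw$ containing a minimum point. It is a compact connected manifold, and $W=a$ on its boundary.

On $D$ we have $q_{k^*}=\bar q_k$ for a fixed involution $k\mapsto k^*$ that preserves circulations. If $(f,g)$ solves~\eqref{eq:glue} for $p$, then $(\overline{f(\bar z)},\overline{g(\bar z)})$ solves it for $\bar p$. So $\overline\cF$ is equivariant under the isometry $(p_k)\mapsto(\bar p_{k^*})$ of $V$. By uniqueness, so are $p_\varepsilon$ and $S_\varepsilon$. Hence $S_\varepsilon$ is tangent to $\cX_j^\sw$ along $D$.

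By Lemma~\ref{lem:exact} and~\eqref{eq:reduced}, there is a function $W_\varepsilon$ on $D$ with
\[
dW_\varepsilon(\xi)=\langle S_\varepsilon,\ d(\zeta\circ p_\varepsilon)\,\xi\rangle .
\]
The map $\zeta\circ p_\varepsilon$ tends to the inclusion in $C^1$. It follows that $dW_\varepsilon(S_\varepsilon)\ge\frac12|S_\varepsilon|^2$ for small $\varepsilon$, and that $W_\varepsilon\to W$ uniformly after adding constants. So $W_\varepsilon$ has an interior minimum in $D$, and $S_\varepsilon$ vanishes there. Proposition~\ref{prop:embedded} now gives~(1), and any accumulation point of these minima as $\varepsilon\to0$ is a helicoid limit with word $\sw$. Letting $\sw$ vary gives~(2).
\end{proof}

\subsection{Solutions with two scales}

We prove Theorem~\ref{thm:eighteen}. Three crystals of order $2$ will be placed near the vertices of a large equilateral triangle. Their interaction cancels to such a high order that it can be balanced by the term $\varepsilon^4K$.

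\emph{Coordinates.} For a configuration $q$ of six points with $\sum q_a=0$, write $m_\ell=\sum\sigma_aq_a^\ell$. On the crystals of Example~\ref{ex:six},
\[
(m_1,m_2,m_3,m_4)=(-3,\,0,\,\tfrac94,\,12\kappa),\qquad\sum q_a^2=\tfrac32,\qquad\sum q_a^3=-6\kappa .
\]
So $\kappa:=-\frac16\sum q_a^3$ and $v:=(m_1+3,\,m_2,\,m_3-\frac94,\,\sum q_a^2-\frac32)$ are holomorphic local coordinates near $\cX_2=\{v=0\}$. Let $\omega=e^{2\pi\ii/3}$. Take three such configurations, with coordinates $(\kappa_i,v_i)$ for $i=0,1,2$, and translate them by
\[
Z_i=(\omega^i+\tau\omega^{2i})/s,
\]
where $s$ and $\tau$ are small. Then $(v,\tau,\kappa,s)$ are local coordinates on $V\subset\C^{18}$. The $\kappa_i$ will stay in compact subsets of simply connected domains that avoid $\pm1/2$.

\emph{Expansion of $\cH$.} Two groups with moments $m_\ell$ and $m'_\ell$, at relative position $Z=Z_{il}=Z_i-Z_l$, contribute to $\cH$ the interaction
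\begin{multline*}
\frac{m_1m_1'}{Z^2}+\frac{m_1m_2'-m_2m_1'}{Z^3}
+\frac{m_1m_3'+m_3m_1'-\frac32m_2m_2'}{Z^4}\\
+\frac{m_1m_4'-m_4m_1'+2m_3m_2'-2m_2m_3'}{Z^5}+O(s^6).
\end{multline*}
In particular, $\cH$ is holomorphic at $s=0$. There $\partial_v^2\cH$ is invertible at $v=0$ by Proposition~\ref{prop:manifold}, so $\partial_v\cH=0$ has a unique small solution $v=O(s^2)$.

The term $m_1m_1'/Z^2$ acts on the $i$-th group as a change of $\mu$. So, up to $O(s^3)$, that group is the crystal with parameter $\mu_i=1+3\sum_{l\ne i}Z_{il}^{-2}$ and coordinate $\kappa_i$. Evaluating $\cH$ on these crystals gives the critical value up to $O(s^6)$. Their moments are $(-3/\mu_i,\,0,\,9/(4\mu_i^3),\,12\kappa_i/\mu_i)$, and the value of $\cH$ on each of them alone depends only on $\mu_i$. Up to an additive constant, the critical value is therefore
\[
I(Z)+36\sum_i\kappa_i\sum_{l\ne i}Z_{il}^{-5}+O(s^6),
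\]
where $I$ is an even symmetric function of $(Z_0,Z_1,Z_2)$, independent of $\kappa$, and
\[
I=9\sum_{i<l}Z_{il}^{-2}+O(s^4)=-27s^2\big(\tau^2+O(\tau^5)\big)+O(s^4).
\]
At $\tau=0$ the function $I$ is invariant under $s\mapsto-\omega s$, so it is $O(s^6)$. Also $\sum_{l\ne i}Z_{il}^{-5}=-s^5\omega^i/9$ there. Hence $\partial_v\cH=\partial_\tau\cH=0$ has a holomorphic solution $(v^*,\tau^*)=O(s^2)$, with critical value
\[
-4s^5\sum\omega^i\kappa_i+O(s^6).
\]

\emph{The limit system.} Put $s^5=\lambda\varepsilon^4$, $v=v^*+\varepsilon^4\tilde v$ and $\tau=\tau^*+s^3\tilde\tau$. Here $s$ is real, $\lambda$ lies in a compact subset of $(-\infty,0)$, and $\tilde v,\tilde\tau$ are bounded. Then $F=O(\varepsilon^4)$, so~\eqref{eq:cF} gives
\begin{equation}\label{eq:covector}
\sum\cF_k\,dp_k=d\cH+\sum\big(\varepsilon^4K_k+O(\varepsilon^6)\big)dp_k .
\end{equation}
By~\eqref{eq:sum}, $\cF$ vanishes if this form vanishes on $\partial_v$, $\partial_\tau$, $\partial_{\kappa_i}$ and $s\partial_s$.

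The fields $\partial_\tau$ and $s\partial_s$ translate each group $J$ rigidly, with speed $O(1/s)$. We have
\[
\sum_{k\in J}K_k=\sum_l\sigma_le_l\sum_{k\in J\setminus\{l\}}\frac{\sigma_k}{p_{lk}}=\sum_{l\in J}\sigma_le_l+O(s^2)=O(s^2).
\]
Indeed, the inner sum is $1+O(s^2)$ for $l\in J$ and $O(s^2)$ for $l\notin J$. The last equality holds because $\sum\sigma_le_l=0$ for any configuration taken alone, by the definition of $e_l$. So on these two fields the last sum in~\eqref{eq:covector} is $O(\varepsilon^4s+\varepsilon^6/s)=o(\varepsilon^4)$. On $\partial_{\kappa_i}$ it is $-\frac32\varepsilon^4\,\partial_\kappa W(\kappa_i)+o(\varepsilon^4)$ by Lemma~\ref{lem:gradient}, with $W$ as in~\eqref{eq:W2}.

Where $v,\tau=O(s^2)$, the derivatives of $\partial_v\cH$ along the other three fields are $O(s^2)$. Those of $\partial_\tau\cH$ along $\partial_{\kappa_i}$ and $s\partial_s$ are $O(s^3)$, and $\partial_\tau^2\cH=-54s^2+O(s^3)$. Consequently the equations, divided by $\varepsilon^4$, converge uniformly to
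\[
L\tilde v+\ell=0,\quad-54\lambda\tilde\tau=0,\quad
-4\lambda\omega^i-\tfrac32\partial_\kappa W(\kappa_i)=0,\quad-20\lambda\sum\omega^i\kappa_i=0,
\]
where $L=L(\kappa)$ is invertible and $\ell$ is a continuous function of $(\tilde\tau,\kappa,\lambda)$.

\emph{Degree.} We restrict to configurations invariant under conjugation: $\tau,\kappa_0,v_0$ are real, and $(\kappa_2,v_2)=(\bar\kappa_1,\bar v_1)$. By equivariance, we get as many real equations as real unknowns. Write $\kappa_1=x+\ii y$. The limit system determines $\tilde v$, $\tilde\tau=0$, $x=\kappa_0-\sqrt3y$ and $\lambda=-\frac3{16}W_x(\kappa_0)$. This $\lambda$ is negative for $0<\kappa_0<1/2$. There remain two equations in $(\kappa_0,y)$:
\[
A:=W_y(\kappa_1)-\sqrt3\,W_x(\kappa_1)=0,\qquad B:=2W_y(\kappa_1)+\sqrt3\,W_x(\kappa_0)=0 .
\]
Consider a rectangle $0\le\kappa_0\le a$, $y_0\le y\le y_1$, with $a<1/2$ and $y_0>0$.
\begin{itemize}
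\item On $\kappa_0=0$ we have $B<0$, since $W_y<0$ in the upper half-plane.
\item On $y=y_1$ we have $A<0$ if $y_1$ is large, since moving $\kappa_1$ in the direction $(-\sqrt3,1)$ increases its distances to $\pm1/2$.
\item As $\kappa_0\to1/2$, the point $\kappa_1$ stays away from $-1/2$, and $|\kappa_1-\frac12|\ge\max(\frac12-\kappa_0,2y)$. So $2|W_y(\kappa_1)|\le W_x(\kappa_0)+O(1)$, uniformly in $y>0$. Hence $B>0$ on $\kappa_0=a$ if $a$ is close to $1/2$.
\item On $y=y_0$, with $y_0$ small, $B=0$ forces $\kappa_0=O(y_0)$. Then~\eqref{eq:W2hess} gives $14\sqrt3\,\kappa_0=12y_0+o(y_0)$ and $A=24by_0+o(y_0)>0$.
\end{itemize}
So $(A,B)$ has degree $\pm1$ on the rectangle, and the limit system has degree $\pm1$ on a bounded neighborhood of the corresponding zeros. Therefore $\cF=0$ has a solution in that neighborhood for every small $\varepsilon$. Since $|s|$ is of order $\varepsilon^{4/5}$, Proposition~\ref{prop:embedded} completes the proof of Theorem~\ref{thm:eighteen}. \qed

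\appendix

\section{Proof of Proposition~\ref{prop:manifold}}\label{app:manifold}

Let $Q_\pm$ be the monic polynomials whose roots are the vortices of circulation $\pm1$. Put $u=\sum_{\sigma_k=1}(z-p_k)^{-2}$ and $\psi=e^{\mu z}Q_-/Q_+$. Then $\psi'=-G\psi$ and $\psi''=(G^2-G')\psi$. By~\eqref{eq:G2}, a configuration is a crystal if and only if $\psi''=(\mu^2+2u)\psi$. So by~(A3), the roots of $\Theta_j$ and $\Psi_j$ form a crystal whenever they are all distinct.

Conversely, take a crystal with $\mu=1$. At a positive vortex, the coefficient of $y$ in $G^2-G'$ is $2\gamma_k-2\gamma_k=0$, so
\[
u=y^{-2}+u_0+u_2y^2+\cdots.
\]
The absence of the linear term is the condition in~(A4). Hence $Q_+=\Theta_j$ after a translation, and $n=j(j+1)$. Two solutions of the form $e^z\times(\text{rational})$ have a constant Wronskian, which must be zero. So $Q_-$ is proportional to $\Psi_j$. By~(A2), varying $t$ gives an injective holomorphic family of dimension $j-1$ through each point of $\cX_j$.

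It remains to show that $\ker DF\subset\C^n$, which contains the translations, has dimension at most $j$. Then $\cX_j$ lies locally in a complex manifold of dimension at most $j-1$, tangent to $V\cap\ker DF$, and so coincides with it. We use the Lenard recursion of the KdV hierarchy, as in~\cite{AMM77}.

Let $\cK$ be the space of functions $R=\sum_{\sigma_k=1}\xi_k(z-p_k)^{-2}$ for which $R'\psi^2$ has no residues. If $\xi\in\ker DF$ and a dot denotes the derivative along $\xi$, then $2G\dot G-\dot G'=2\dot u=-2R'$. This says that $(\dot G\psi^2)'=2R'\psi^2$, so $R\in\cK$. If $R=0$, then $\dot G\psi^2$ is constant, which forces $\dot G=0$ and $\xi=0$. So $\ker DF$ embeds in $\cK$.

The operator $\cL R=\frac14R'''-2uR'-u'R$ is formally skew-adjoint, and $\cL(\psi^2)=(\psi^2)'$. For a germ $R=\xi y^{-2}+R_0+R_1y+R_2y^2+\cdots$ at a positive vortex,
\[
\cL R=(4\xi u_0+2R_0)\,y^{-3}+2(\xi u_2-R_2)\,y^{-1}+O(1).
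\]
The germ $\psi^2$ has this form, and $\cL(\psi^2)$ has no residue. So the coefficient of $y^2$ in $\psi^2$ is $u_2$ times that of $y^{-2}$, and $\res R'\psi^2$ is a nonzero multiple of $\xi u_2-R_2$. Thus, for $R\in\cK$, we have $\cL R=\tilde R'$ with $\tilde R=\sum_{\sigma_k=1}\tilde\xi_k(z-p_k)^{-2}$. Moreover $\tilde R\in\cK$, because
\[
\res\tilde R'\psi^2=-\res R\,\cL(\psi^2)=-\res R\,(\psi^2)'=\res R'\psi^2=0 .
\]
If $R\sim z^{-d}$ at infinity, then
\[
\cL R=(d+1)\big(j(j+1)-\tfrac14d(d+2)\big)z^{-d-3}+O(z^{-d-4}).
\]
So $\tilde R$ vanishes at infinity to order exactly $d+2$, unless $d=2j$. These orders are bounded on the finite-dimensional space $\cK$. Hence only $d=2,4,\dots,2j$ can occur, and $\dim\cK\le j$. \qed

\section{Proof of Proposition~\ref{prop:real}}\label{app:real}

\emph{Words that occur.} We choose real $t_2,t_3,\dots$ in turn, starting from $\Theta_1\Theta_0=z$. Suppose that $\Theta_{l-1}\Theta_{l-2}$ has simple roots, and let $t_l\to\pm\infty$. By (A1) and~(A2), $2l-1$ roots of $\Theta_l$ are asymptotic to those of $z^{2l-1}+a_lt_l$, for a real constant $a_l\ne0$, and the others tend to the roots of $\Theta_{l-2}$. So $\Theta_l\Theta_{l-1}$ has simple roots for large $|t_l|$. Exactly one of the large roots is real, and we can choose its sign. Mark the real roots of $\Theta_j$ with $+$ and those of $\Theta_{j-1}$ with $-$. We can then realize any word that is built by adding $j$ alternating signs, ending with $+$, each at the end of our choice.

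Fix such a $t$ and let $\mu\to0^+$. By~(A1), all but $j$ roots of $\Psi_j$ tend to those of $\Theta_{j-1}$, and the roots multiplied by $\mu$ tend to those of $\Psi_j(z;0,1)$. The function $\psi=e^zz^{-j(j+1)/2}\Psi_j(z;0,1)$ solves $\psi''=(1+j(j+1)z^{-2})\psi$. Its order at $0$ is $-j$ or $j+1$, and the degree of $\Psi_j$ excludes $j+1$. So $\Psi_j(z;0,1)$ has $j$ nonzero roots, which are simple by the differential equation. The product $\psi\psi'$ increases strictly on each real half-axis and tends to $0$ at $-\infty$. Hence there is no negative root and at most one positive root. By parity, there is a positive root exactly when $j$ is odd.

For small $\mu>0$ we thus get, after normalization, a real crystal. Its word is the one chosen above, followed by one more $-$ if $j$ is odd. We use the following words.
\begin{itemize}
\item For $j=2h$: the word with $h$ signs $-$ followed by $h$ signs $+$.
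\item For $j=1$: the word ${+}{-}$.
\item For $j=2h-1\ge3$: the words obtained from ${+}{-}$ by $h-1$ operations $\sw\mapsto{+}\sw{-}$ or $\sw\mapsto\sw{+}{-}$, the last one being of the first kind.
\end{itemize}
All of them are \emph{indecomposable}: no proper nonempty initial segment has equally many signs of each kind.

\emph{Real roots.} The following interlacing argument is known for the Yablonskii--Vorob'ev polynomials; see~\cite{Rof12}. For generic real $t$, all $\Theta_l\Theta_{l-1}$ with $l\le j$ have simple roots, by the above. By~(A2), $\Theta_{l+1}$ and $\Theta_{l-1}$ are then coprime for $l<j$. Their quotient increases from $-\infty$ to $+\infty$ on each component of $\R\setminus\{\Theta_{l-1}=0\}$, so $\Theta_{l+1}$ has exactly one root in each component. It follows that $\Theta_j$ has $\lceil j/2\rceil$ real roots. For odd $j$, one of them is at most $0$, which is the centroid of all the roots by~(A1). By continuity, both statements hold for all real $t$ for which $\Theta_j$ has simple roots.

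A real crystal has real $t$ by~(A2), and $(-p,-\sigma)$ is a real crystal together with $(p,\sigma)$. So a real crystal of order $j$ has $\lceil j/2\rceil$ real vortices of each sign. If $j$ is odd, it has a positive real vortex at or to the left of $-1/2$, and a negative one at or to the right of $1/2$.

\emph{Compactness.} Let $\sw$ be one of our words, and take a sequence in $\cX_j^\sw$ on which $W$ is bounded. By Lemma~\ref{lem:strain}, the distances $|p_{kl}|$ are bounded below. Along a subsequence, the vortices split into groups of bounded diameter whose mutual distances tend to infinity. After translations, each group converges to a crystal with $\mu=1$. A group containing a real vortex is invariant under conjugation, and it converges to a real crystal with the same word. These words have equally many signs of each kind, and their concatenation is $\sw$.

Since $\sw$ is indecomposable, there is only one such group. Its order $j'\le j$ satisfies $\lceil j'/2\rceil=\lceil j/2\rceil$. If $j'\ne j$, then $j$ is even and $j'$ is odd, so some $+$ precedes some $-$ in $\sw$. This is false for our word. Hence $j'=j$, the group contains all the vortices, and the subsequence converges in $\cX_j^\sw$.

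\emph{Counting.} Let $j=2h-1\ge3$. The first operation gives an indecomposable word and the second does not, so a word determines its sequence of operations. This gives $2^{h-2}=2^{(j-3)/2}$ words.

A similarity between normalized crystals preserves the pair of centroids $\pm1/2$. So it either preserves the word of a real crystal, or replaces it by its mirror image, which is read backwards with opposite signs. In our words, every run of $+$ except the first has length one. If the mirror image is also one of our words, then every run of $-$ except the last has length one. Such a word equals its mirror image. \qed

\section{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

All statements refer to sufficiently late terms of the sequence. Since $M$ is complete with finite total curvature, it is conformally a punctured compact surface, and its Weierstrass data extend meromorphically; see~\cite{MR93}. The Gauss map $N$ has degree $n$.

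\emph{Two graphs.} The part of $M$ over each disk $|X_h-P_k|<10$ covers the band $|N_3|\le0.9$ of the sphere. This exhausts the degree, so $|N_3|>0.9$ over the complement $E$ of these disks. By completeness, the horizontal projection is a covering over $E$. It has degree two, as one sees over $\partial E$, and the sign of $N_3$ separates the sheets. So the part of $M$ over $E$ consists of two graphs $u_\pm\colon E\to\R/2\pi\mathbb Z$ with $|\nabla u_\pm|\le1/2$.

\emph{The half period.} Let $\iota$ be the translation by $T/2$. We show that $\iota M=M$. Since $M$ is embedded, $u_--u_+-\pi$ lifts to a function $v\colon E\to(-\pi,\pi)$. As a difference of solutions of the minimal surface equation, it solves a uniformly elliptic linear equation in divergence form. Bounded solutions on a planar exterior domain obey the maximum principle, by the logarithmic cutoff argument. So $\sup_E|v|=\max_{\partial E}|v|$.

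Near the $k$-th axis, $M$ is the normal graph of a function $\phi_k\to0$ over larger and larger parts of a translate of $H_{\sigma_k}$. The map $\iota$ preserves this helicoid and reverses its normal, so $\iota M$ is the graph of $-\phi_k\circ\iota$. The difference $\chi_k=\phi_k+\phi_k\circ\iota$ is $\iota$-invariant. It solves a linear elliptic equation that converges to the Jacobi equation.

Let $\Lambda$ be the maximum of all $|\chi_k|$ within distance $20$ of the axes. On compact parts at distance at least $9$ from an axis, the vertical and normal distances between $M$ and $\iota M$ agree up to a factor $2$. So $|v|\le2\Lambda$ on $\partial E$, hence on $E$, and then $|\chi_k|\le4\Lambda$ eventually on each compact set.

Suppose that $\Lambda\ne0$ along a subsequence. Then, for some $k$, a subsequence of $\chi_k/\Lambda$ converges to a bounded, nonzero, $\iota$-invariant Jacobi field on $H_{\sigma_k}$. Through the Gauss map it becomes a bounded solution of $\Delta\chi+2\chi=0$ on the twice punctured sphere. So it is a linear function of $N$, and it is odd under $\iota$. This contradiction shows that $\Lambda=0$ and $\iota M=M$.

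\emph{Uniformization.} The set $\{N_3=0\}$ consists of $n$ Jordan curves $\Gamma_k$, each invariant under $\iota$. The set $\Sigma=\{N_3\ge0\}$, with its end filled in, is a sphere with $n$ holes. We use the usual quasiconformal proof of Koebe's retrosection theorem.

Take any domain $\Omega$ as in Section~\ref{sec:construct}. Its involutions generate a discrete group. The quotient of the domain of discontinuity is $\Omega\cup\{\infty\}$ with antipodal points of each circle identified. Map this quotient diffeomorphically to the compactification of $M/\iota$, sending the circles to the $\Gamma_k/\iota$ and $\infty$ to the end. Pull back the conformal structure, and extend it by the standard one on the limit set. The result is invariant and has bounded dilatation.

The measurable Riemann mapping theorem~\cite{Ahl66} now gives a conformal coordinate $z$ on a neighborhood of $\Sigma$, with the end at $\infty$. Near $\Gamma_k$, the map $\iota$ is the restriction of an anticonformal involution of the sphere without fixed points, which exchanges the two sides of $\Gamma_k$. Such an involution has the form $\iota_k(z)=p_k-r_k^2/\overline{(z-p_k)}$ with $r_k$ real. The point $p_k=\iota_k(\infty)$ is inside $\Gamma_k$, and $\Gamma_k$ meets the circle $|z-p_k|=|r_k|$. So $|r_k|\le\operatorname{diam}\Gamma_k$.

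By the convergence to helicoids, $\Gamma_k$ is separated from $\infty$ and from the other curves by an annulus in $\Sigma$ whose modulus tends to infinity. Teichm\"uller's modulus estimate~\cite{Ahl66} gives $\operatorname{diam}\Gamma_k/\operatorname{dist}(\Gamma_k,\Gamma_l)\to0$. Hence $\delta\to0$.

\emph{The functions $f$ and $g$.} Replacing $z$ by $\bar z$ if necessary, assume that $X_h$ preserves orientation in the interior of $\Sigma$. Then $|\partial_zX_h|\ge|\partial_{\bar z}X_h|$, so $\partial_zX_h\ne0$ by conformality. Over $E$, the map $X_h$ is an orientation-preserving diffeomorphism of plane domains, so it preserves the turning numbers of Jordan curves around the holes and the end. Thus $\partial_zX_h$ has winding number zero along these curves. It has a holomorphic square root $f$, which is finite and nonzero at $\infty$.

After a linear change of $z$ we have $f(\infty)=1$. Define $g$ by $\partial_zX_3=-\ii fg$. Then~\eqref{eq:Xh} holds and $|g|\le|f|$, so $c=g(\infty)$ satisfies $|c|\le1$. The relation $\iota_k^*dX=dX$ gives the gluing condition in~\eqref{eq:glue} up to a sign, which we absorb in $r_k$. This condition extends $f$ and $g$ to $\iota_k(\Sigma)\setminus\{p_k\}$, and so to a neighborhood of $\Omega$. The period around $\Gamma_k$ is $\sigma_kT$, so $\rho_k=0$ and $h_k=\sigma_k/2$.

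\emph{The estimates.} By \eqref{eq:linear} and~\eqref{eq:periods},
\[
0=r_k\big(c+O(\delta)\big),\qquad\sigma_k/2=r_k\big(1-|c|^2+O(\delta)\big).
\]
Hence $c=O(\delta)$ and $r_k\to\sigma_k/2$, and so $|p_{kl}|\to\infty$. On $\Omega$ we now have $f=1+O(\delta)$ and $|g|\le C(\delta+\sum_k|z-p_k|^{-1})$. The $k$-th circle meets $\Gamma_k$, where $X_h=P_k+o(1)$. Integrating~\eqref{eq:Xh} between such points gives $P_k-P_l=p_{kl}(1+O(\delta))+O(1)$. \qed

\end{document}
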